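\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
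\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Kl}{\mathrm{Kl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Low-lying zeros of convolutions beyond the symplectic transition]{Low-Lying Zeros of Convolutions of Hilbert Modular Forms beyond the Symplectic Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert modular forms, Rankin-Selberg convolutions, $m$-level density, Kuznetsov formula, central values}
\subjclass[2020]{Primary 11F41, 11M50; secondary 11F66, 11F67, 11F72}

\begin{abstract}
Let $\g$ be a primitive Hilbert modular form over any totally real field. Assuming the generalised Riemann hypothesis, we prove the Katz-Sarnak density conjecture with Fourier support in $(-2,2)$ for the $L$-functions $L(s,\f\times\g)$, where $\f$ runs over the primitive forms of a given weight and of square-free level with norm about $Q$. There is no average over $\g$. This range contains the points $\pm1$ where the Fourier transform of the symplectic density jumps, and we show that the jump is produced by $\g$ itself, as one term of a dual spectral sum. More generally, we obtain all $m$-level densities, uniformly in the weights and levels, for sums over primes of length up to almost the square of the size of the family. As an application, more than $94\%$ of the values $L(\frac12,\f\times\g)$ are non-zero.
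\end{abstract}

\maketitle

\section{Introduction}

Katz and Sarnak \cite{KS} conjectured that the zeros near $s=\frac12$ in a family of $L$-functions are distributed like the eigenvalues near $1$ of large random matrices from a classical compact group. For a family of symplectic type, the predicted density is
$$
W(\Sp)(x)=1-\frac{\sin 2\pi x}{2\pi x},\qquad\text{with Fourier transform}\qquad \delta_0-\tfrac12\one_{[-1,1]}.
$$
Inside $(-1,1)$, the prediction only reflects the distribution of the Hecke eigenvalues at each fixed prime. The jump at $\pm1$, which we call the symplectic transition, has to come from off-diagonal terms, and it is the first serious test of the conjecture.

The transition has been observed, under the generalised Riemann hypothesis (GRH), in a small number of families. These include quadratic Dirichlet characters \cite{OS,KS}, symmetric squares of modular forms \cite{ILS}, and class group characters \cite{FI}. For quadratic characters, all $m$-level densities are known when the total support is less than $2$, by the work of Gao \cite{Gao} and Entin, Roditty-Gershon, and Rudnick \cite{ERR}.

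Less is known for Rankin-Selberg convolutions, whose symmetry type was identified by Due\~nez and Miller \cite{DM}. Shashkov \cite{Sh} averaged over both factors. He reached the support $(-\frac12,\frac12)$ in general, and $(-\frac54,\frac54)$ when the factors have different weights and the same prime level, in which case the conductor drops. Hamieh and Wong \cite{HW} fixed one factor $\g$ and worked over an arbitrary totally real field. They reached $(-\frac34,\frac34)$ in the level aspect and $(-\frac13,\frac13)$ in the weight aspect. To our knowledge, the transition has not been reached with $\g$ fixed, even over $\mathbb{Q}$. The purpose of this article is to pass it.

Let $F$ be a totally real field of degree $n$. For $k\in2\mathbb{N}^n$, we put $\N(k)=\prod_jk_j$ and write $\Pi_k(\fn)$ for the set of primitive forms of weight $k$, level $\fn$, and trivial central character. Let $\g\in\Pi_{k'}(\fn')$, let $\fn_0$ be a square-free ideal coprime to $\fn'$, and let $Q\ge1$. We call an ideal $\fn\ne\OF$ \emph{admissible} if it is square-free, divisible by $\fn_0$, and coprime to $\fn'$. Our family is
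$$
\cF=\bigcup_{\substack{\fn\ \mathrm{admissible}\\ M_0/2<\N(\fn)\le M_0}}\Pi_k(\fn),\qquad M_0=Q\,\N(\fn_0).
$$
For $Q=1$, this is the family $\Pi_k(\fn_0)$ studied in \cite{HW}. The size of $\cF$ and the analytic conductor of $L(s,\f\times\g)$ are measured by
$$
Z=\N(k)\N(\fn_0)Q^2\qquad\text{and}\qquad R=\big(M_0\N(\fn')T\big)^2,\quad T=\prod_{j=1}^n(k_j+k_j')(|k_j-k_j'|+1).
$$
For $\f\in\cF$, the root number of $L(s,\f\times\g)$ is $1$. Its non-trivial zeros can therefore be listed as $\frac12+i\gamma_j$, $j\ne0$, with $\gamma_{-j}=-\gamma_j$. For an even Schwartz function $\phi$, we set
$$
D(\f\times\g;\phi)=\sum_j\phi\Big(\frac{\gamma_j}{2\pi}\log R\Big).
$$
Throughout, GRH refers to the $L$-functions $L(s,\pi\times\pi')$ with $\pi,\pi'$ cuspidal of degree at most $3$ over $F$. This is more than is assumed in \cite{HW}, because Maass forms enter the proof. We do not assume the Ramanujan or Selberg conjecture for them.

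\begin{thm}\label{thm1}
Assume GRH. Fix $k$ and $\g$, and take $\fn_0=\OF$. If $\phi$ is an even Schwartz function and $\widehat\phi$ is supported in $(-2,2)$, then
$$
\lim_{Q\to\infty}\frac1{|\cF|}\sum_{\f\in\cF}D(\f\times\g;\phi)=\int_{-\infty}^\infty\phi(x)W(\Sp)(x)\,dx.
$$
\end{thm}

No harmonic weights are used, weight $2$ is allowed, and there is no condition on the class number of $F$ or on $\g$. Theorem \ref{thm1} is a special case of a uniform result on the $m$-level densities
$$
D_m(\f\times\g;\phi_1,\dots,\phi_m)=\sum_{|j_1|,\dots,|j_m|\ \mathrm{distinct}}\ \prod_{i=1}^m\phi_i\Big(\frac{\gamma_{j_i}}{2\pi}\log R\Big).
$$

\begin{thm}\label{thm2}
Assume GRH. Fix $F$, $0<\delta<1$, and even Schwartz functions $\phi_1,\dots,\phi_m$ with $\widehat\phi_i$ supported in $[-u_i,u_i]$, and put $u=u_1+\dots+u_m>0$. Let $k,\fn_0,Q$, and $\g$ vary in any manner such that $\cF$ is non-empty, $Z\to\infty$, and
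\begin{equation}\label{range}
R^u\le Z^{2-\delta}.
\end{equation}
Then
$$
\frac1{|\cF|}\sum_{\f\in\cF}D_m(\f\times\g;\phi_1,\dots,\phi_m)\longrightarrow\int_{\mathbb{R}^m}\phi_1(x_1)\cdots\phi_m(x_m)W_m(\Sp)(x)\,dx,
$$
where
$$
W_m(\Sp)(x)=\det\Big(\frac{\sin\pi(x_a-x_b)}{\pi(x_a-x_b)}-\frac{\sin\pi(x_a+x_b)}{\pi(x_a+x_b)}\Big)_{1\le a,b\le m}.
$$
\end{thm}

In the setting of Theorem \ref{thm1}, any $u<2$ is allowed, which is the range known for quadratic characters. We mention three other cases.
\begin{itemize}
\item If $Q=1$ and $\g$ is fixed, we may take any $u<1$ in the level aspect and any $u<\frac12$ in the weight aspect. This improves \cite[Theorem 1.2]{HW} for the same family.
\item If $k$ and $\g$ are fixed and $Q=\N(\fn_0)^\beta$, we may take any $u<\frac{1+2\beta}{1+\beta}$. Hence an arbitrarily small power of averaging over the level reveals the transition.
\item If the weights are fixed, $\fn_0=\OF$, and $\N(\fn')\le Q^\beta$, we may take any $u<\frac2{1+\beta}$. The transition is then visible for each individual $\g$ as long as $\beta<1$.
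\end{itemize}
For a single level, our method stops at the transition and does not pass it.

\begin{remark}\rm
Our starting point is the complementary level trick of Baluyot, Chandee, and Li \cite{BCL}, which descends from the asymptotic large sieve \cite{CIS}. They used it to reach the support $(-4,4)$ for $L(s,f)$ over $\mathbb{Q}$, with harmonic weights; see also \cite{CLL,CLM}. After applying the Petersson formula, one exchanges the level with its complementary divisor in the modulus of the Kloosterman sum, and then applies the Kuznetsov formula. In \cite{BCL}, the resulting spectral sum is an error term. In our case, the form $\g$ occurs in it at every level divisible by $\fn'$, and its contribution must be found exactly.

We express this contribution through an Euler product times a Weber-Schafheitlin integral, and two poles appear. The pole at $s=0$ cancels the oldforms of $\g$ in the original sum. The pole at $s=1$, which we evaluate by the functional equation of $\zeta_F$, adds $-\lambda_\g(\fp)/(2\sqrt{\N(\fp)})$ to the mean of $\lambda_\f(\fp)$ once $\N(\fp)$ exceeds $R$. This is the symplectic transition.
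\end{remark}

Finally, we record the consequences for central values. Let $\mathcal{Q}_r$ be the proportion of $\f\in\cF$ such that $\ord_{s=\frac12}L(s,\f\times\g)=r$.

\begin{thm}\label{thm3}
Assume GRH. (i) In the setting of Theorem \ref{thm1}, we have
$$
\limsup_{Q\to\infty}\sum_{r\ge1}r\mathcal{Q}_r\le\frac{\cot\frac14-3}{8}=0.1145\ldots,\qquad
\liminf_{Q\to\infty}\mathcal{Q}_0\ge\frac{19-\cot\frac14}{16}=0.9427\ldots.
$$
(ii) Along any sequence of non-empty families with $Z\to\infty$ and $\liminf\log(Z^2)/\log R\ge v>0$, we have $\liminf\mathcal{Q}_0\ge\frac54-\frac1{2v}$ if $v\le1$, and $\liminf\mathcal{Q}_0\ge1-\frac1{4v^2}$ if $v\ge1$.
\end{thm}

The proportions previously obtained under GRH are $\frac7{12}$ for fixed $\g$ in \cite{HW} and $\frac{21}{25}$ for the double average in \cite{Sh}. Unconditionally, a positive proportion over $\mathbb{Q}$ is due to Kowalski, Michel, and VanderKam \cite{KMV}. For the family of \cite{HW}, part (ii) gives $\frac34$ in the level aspect and $\frac14$ in the weight aspect. By part (i), for any seventeen primitive forms $\g_i$ of level $\fn'$, the values $L(\frac12,\f\times\g_i)$ are simultaneously non-zero for a positive proportion of $\f$.

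\section{Preliminaries on Hilbert modular forms}

\subsection{Notation}
We write $\mathfrak{D}_F$ for the different, $d_F$ for its norm, and $\rho_F$ for the residue of $\zeta_F$ at $1$. Ideals are non-zero and integral, $\fp$ and $\fq$ denote primes, and $q=\N(\fq)$. We put $\sigma=\Re s$ and $\cL=\log\log Z$.

From now on, GRH and the hypotheses of Theorem \ref{thm2} are in force, except that we only require $R\asymp(M_0\N(\fn')T)^2$. As $Z\ll R\le Z^{2/u}$, all weights and levels are bounded by a fixed power of $Z$. We fix a smooth function $0\le W\le1$, compactly supported in $(\frac14,2)$ and equal to $1$ on $[\frac12,1]$, with Mellin transform $\widetilde W$. We also fix $0<\eta\le\delta/(200m)$. The letters $\eps$ and $A$ stand for a small and a large positive constant, which may change from line to line. Implied constants may depend on $F,\delta,\phi_i,W,\eta,\eps,A$, except that those in $O(\eta)$ are independent of $\eta$.

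By the \emph{spectrum}, we mean the set of cuspidal representations of $\mathrm{PGL}_2(\mathbb{A}_F)$ together with the Eisenstein representations $\chi\boxplus\chi^{-1}$, with $\chi$ a unitary Hecke character. It carries a measure $d\pi$, which is the counting measure on the cuspidal part. Each $\pi$ has a conductor $\fc_\pi$, Dirichlet coefficients $\lambda_\pi(\fa)$, and a spectral parameter $\nu_\pi=(\nu_j)_j$. By \cite{BB}, with $\theta=\frac7{64}$, we have
$$
\lambda_\pi(\fa)\ll\N(\fa)^{\theta+\eps},\qquad \nu_j\in i\mathbb{R}\cup[-\theta,\theta]\cup\{\tfrac12,\tfrac32,\dots\}.
$$
Let $\theta_\pi$ be the largest $|\nu_j|$ with $\nu_j\in[-\theta,\theta]$, or $0$ if there is none. The primitive forms of weight $k$ are the $\pi$ with $\nu_\pi=\kappa:=(\frac{k_j-1}2)_j$, and they satisfy the Ramanujan bound \cite{Bl}. We set $\kappa'=\nu_\g$ and
$$
H(\nu)=\prod_{j=1}^n(1+|\kappa_j+\nu_j|)(1+|\kappa_j-\nu_j|)\gg\N(k).
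$$

For $\fc_\pi\mid\fr$, let $\lambda_{\pi,\fr}$ be the multiplicative function given, for $a\ge1$, by
$$
\lambda_{\pi,\fr}(\fq^a)=
\begin{cases}
0&\text{if }\fq^2\mid\fr;\\
\lambda_\pi(\fq^a)-(1+q^{-1})^{-1}\lambda_\pi(\fq)\lambda_\pi(\fq^{a-1})&\text{if }\fq\,\|\,\fr\text{ and }\fq\nmid\fc_\pi;\\
\lambda_\pi(\fq^a)&\text{otherwise}.
\end{cases}
$$
If moreover $\pi$ is cuspidal, we put
\begin{equation}\label{weight}
w_\pi(\fr)=\frac{\prod_{\fq\|\fr}(1-q^{-2})}{\N(\fr)L^{\fr}(1,\Ad\pi)},
\end{equation}
where the superscript removes the Euler factors at the primes dividing $\fr$. For Eisenstein $\pi$, the weight $w_\pi(\fr)$ is similar, and we only need that it is non-negative. We put $w_\pi(\fr)=0$ if $\fc_\pi\nmid\fr$.

\subsection{Explicit formula and sums over primes}
Let $\f\in\Pi_k(\fn)$, with $\fn$ admissible and $\N(\fn)\asymp M_0$. At a prime dividing $\fn$, the form $\f$ is special and $\g$ is unramified. So $\f$ is neither dihedral nor a twist of $\g$, and $L(s,\Ad\f\times\Ad\g)$ has no pole. By \cite[Theorem 3.1 and Proposition 4.3]{HW}, we have
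\begin{equation}\label{explicit}
D(\f\times\g;\phi)=\widehat\phi(0)-\frac{\phi(0)}2-2\sum_{\fp\nmid\fn\fn'}\frac{\lambda_\f(\fp)\lambda_\g(\fp)\log\N(\fp)}{\N(\fp)^{1/2}\log R}\widehat\phi\Big(\frac{\log\N(\fp)}{\log R}\Big)+O\Big(\frac{\cL}{\log Z}\Big).
\end{equation}
GRH also gives
\begin{equation}\label{pnt}
\sum_{\N(\fp)\le x}c(\fp)\log\N(\fp)=x+O(x^{1/2}\log^2(Zx))\quad\text{for }c=\lambda_\g^2\text{ and }c=\lambda_\f^2\lambda_\g^2.
\end{equation}

Put $P_0=Z^{3\eta}$, and let $0\le U\le1$ be smooth, with $U=0$ on $[0,1]$ and $U=1$ on $[2,\infty)$. We define
$$
b_i(\fp)=-\frac{2\lambda_\g(\fp)\log\N(\fp)}{\N(\fp)^{1/2}\log R}\,\widehat\phi_i\Big(\frac{\log\N(\fp)}{\log R}\Big)U\Big(\frac{\N(\fp)}{P_0}\Big).
$$
For a non-empty set $I\subseteq\{1,\dots,m\}$, let $b_I(\fb)$ be the sum of $\prod_{i\in I}b_i(\fp_i)$ over all tuples of distinct primes $(\fp_i)_{i\in I}$ with product $\fb$. By \eqref{range},
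\begin{equation}\label{l1}
\sum_\fb|b_I(\fb)|\ll R^{u/2}\le Z^{1-\delta/2}.
\end{equation}
For any multiplicative $\lambda$, inclusion-exclusion over the set partitions $\mathcal{P}$ of $I$ gives
\begin{equation}\label{partition}
\sum_\fb b_I(\fb)\lambda(\fb)=\sum_{\mathcal{P}}\prod_{B\in\mathcal{P}}\Big((-1)^{|B|-1}(|B|-1)!\sum_\fp\lambda(\fp)^{|B|}\prod_{i\in B}b_i(\fp)\Big).
\end{equation}

\begin{lemma}\label{primes}
Let $\pi\ne\g$ be in the spectrum, with $\fc_\pi\mid\fr$ and $\N(\fr)\le Z^A$. For $-1\le\sigma\le0$, we have
$$
\sum_\fb b_I(\fb)\lambda_{\pi,\fr}(\fb)\N(\fb)^{-s/2}\ll R^{-u\sigma/2}(1+|s|)^A(ZH(\nu_\pi))^\eps.
$$
\end{lemma}

\begin{proof}
By \eqref{partition}, it is enough to prove the corresponding bound, with $\sum_{i\in B}u_i$ in place of $u$, for the sum over $\fp$ attached to a block $B$. We cut this sum smoothly into dyadic pieces. The primes dividing $\fr\fn'$ can be bounded trivially. If $|B|\ge3$, the trivial bound suffices, since $\theta<\frac16$. If $|B|=2$, we use
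$$
\sum_{\N(\fp)\le x}|\lambda_\pi(\fp)|^2\log\N(\fp)\ll x(ZH(\nu_\pi))^\eps.
$$
This is clear for Eisenstein $\pi$. For cuspidal $\pi$, it follows from GRH and the non-negativity of the coefficients of $-\frac{L'}{L}(s,\pi\times\pi)$. If $|B|=1$, the same two bounds allow us to add the prime powers. We then apply the explicit formula and GRH to $L(s,\pi\times\g)$, which is entire because $\pi\ne\g$.
\end{proof}

\subsection{Kuznetsov and Petersson trace formulae}
For $x\in\mathbb{R}_{>0}^n$, let
$$
B_\nu(x)=\prod_{j=1}^nB_{\nu_j}(x_j),\qquad B_{\nu_j}(x_j)=\frac{\pi}{\sin\pi\nu_j}\big(J_{-2\nu_j}(x_j)-J_{2\nu_j}(x_j)\big),
$$
so that $B_\kappa(x)=\prod_j2\pi i^{k_j}J_{k_j-1}(x_j)$. The Plancherel measure $d^*\nu$ is the product of $n$ copies of the measure which is $\frac1{2\pi^2}t\tanh(\pi t)\,dt$ on the line $\nu=it$ and has mass $\frac{b-1}{2\pi^2}$ at $\frac{b-1}2$ for each even $b\ge2$.

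Given $\fa$, consider the totally positive $\xi\in F$ such that $\fa=\xi\mathfrak{D}_F^2\fc_\xi^2$ for some integral ideal $\fc_\xi$. To each of them is attached a Kloosterman sum $\Kl(\xi;\fa)$ of modulus $\fc_\xi$, in which we absorb a constant depending on $F$. We need only that it does not depend on the level and satisfies the Weil bound $\Kl(\xi;\fa)\ll\N(\fc_\xi)^{1/2+\eps}$. Put
$$
K_\fr(\fa;\Phi)=\sum_{\xi:\ \fr\mid\fc_\xi}\frac{\Kl(\xi;\fa)}{\N(\fc_\xi)}\Phi(4\pi\sqrt{\xi_1},\dots,4\pi\sqrt{\xi_n}).
$$
The following is the sum formula of Bruggeman and Miatello \cite{BM} in ad\`elic form; see \cite{Ve}, \cite[Sec.~2.12]{BH}, and \cite{Ma}. As in \cite{Ma}, we sum over all parities at infinity, so that only totally positive $\xi$ occur.

\begin{prop}\label{kuz}
There is a constant $C_F>0$ with the following property. Let $h=\prod_jh_j$, where each $h_j$ is an even function on $\{|\Re\nu|<\frac23\}\cup(\frac12+\mathbb{Z})$ which is holomorphic in the strip and is $O((1+|\nu|)^{-3})$. Put $\Phi_h=\int h(\nu)B_\nu\,d^*\nu$. Then
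$$
C_F\int h(\nu_\pi)w_\pi(\fr)\lambda_{\pi,\fr}(\fa)\,d\pi=\one_{\fa=\OF}\int h(\nu)\,d^*\nu+K_\fr(\fa;\Phi_h).
$$
\end{prop}

In the references, the weight of $\pi$ is written differently. It is $[K_0(\OF):K_0(\fr)]^{-1}$ times the sum, over an orthonormal basis of the $K_0(\fr)$-fixed vectors of a given archimedean type, of the product of the coefficients at $\fa$ and at $\OF$. Let us check that this is $w_\pi(\fr)\lambda_{\pi,\fr}(\fa)$, up to a constant depending on $F$.

The sum factors over the primes. At $\fq$, let $c=\ord_\fq\fc_\pi\le j=\ord_\fq\fr$. Recording the values of a fixed vector in the Kirillov model as the coefficients of a power series gives an isometry into the Hardy space of the disc. The image is spanned by $t^i/P(t)$ for $0\le i\le j-c$, where $P$ is the polynomial with $1/P(t)=\sum_a\lambda_\pi(\fq^a)q^{-a/2}t^a$. The local sum is $q^{a/2}$ times the $a$-th coefficient of the orthogonal projection of $1$ onto this span.
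\begin{itemize}
\item If $j\ge2$, the span contains $1$.
\item If $j=c\le1$, the projection is $P^{-1}/\|P^{-1}\|^2$. Here $\|P^{-1}\|^2$ equals $(1+q^{-1})L_\fq(1,\Ad\pi)$ for $c=0$, and $(1-q^{-2})^{-1}$ for $c=1$.
\item If $j=1$ and $c=0$, the projection is $1-q^{-1}t^2P(1/t)/P(t)$. Indeed, this lies in the span, and the Blaschke product $t^2P(1/t)/P(t)$ is orthogonal to the span.
\end{itemize}
The local sum is thus $\lambda_{\pi,\fr}(\fq^a)$ times $((1+q^{-1})L_\fq(1,\Ad\pi))^{-1}$, $1-q^{-2}$, or $1$, according as $j=0$, $j=1$, or $j\ge2$. By Rankin-Selberg theory, the squared norm of a cusp form is a constant times $L(1,\Ad\pi)$ times the product of the squared local norms, the one at $\fq$ being divided by $(1+q^{-1})L_\fq(1,\Ad\pi)$. This gives \eqref{weight}.

We shall use two special cases of the sum formula. If $\Phi$ is a product of functions in $C_c^\infty(\mathbb{R}_{>0})$, then the Sears-Titchmarsh inversion formula (see \cite[Sec.~9.3 and Appendix B.5]{Iw}) yields
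\begin{equation}\label{reverse}
K_\fr(\fa;\Phi)=C_F\int\check\Phi(\nu_\pi)w_\pi(\fr)\lambda_{\pi,\fr}(\fa)\,d\pi,\qquad\check\Phi(\nu)=\int_{\mathbb{R}_{>0}^n}\Phi(x)B_\nu(x)\frac{dx}{\N(x)}.
\end{equation}
If $h$ selects the single parameter $\kappa$, we get the Petersson formula
\begin{equation}\label{petersson}
\Delta_\fm(\fa):=\omega_k\sum_\f w_\f(\fm)\lambda_{\f,\fm}(\fa)=\one_{\fa=\OF}+K_\fm(\fa;B_\kappa),\qquad\omega_k=\frac{C_F(2\pi^2)^n}{\N(k-1)}.
\end{equation}
Here $\f$ runs over the primitive forms of weight $k$ and level dividing $\fm$. This remains valid when some $k_j$ equal $2$; see \cite{Tr}. The value of $C_F$ matters for us and is determined in \eqref{CF} below.

\section{Some technical lemmas}

\subsection{Spectral estimates}

\begin{lemma}\label{trivial}
Suppose that $|\Phi(x)|\le\prod_j\min(1,x_j/y_j)^{3/4}$ for some $y\in\mathbb{R}^n_{>0}$. Then the terms of $K_\fr(\fa;\Phi)$ with $\fc_\xi=\fc$ have total absolute value $O(\N(\fa)^{1/3}\N(y)^{-2/3}\N(\fc)^{-8/7})$. In particular,
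\begin{equation}\label{weil}
\Delta_\fm(\fa)=\one_{\fa=\OF}+O\big(\N(\fa)^{1/3}\N(k)^{-2/3}\N(\fm)^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
These $\xi$, if there are any, form a coset of the totally positive units, and they have norm $\N(\fa)/(d_F\N(\fc))^2$. We use $\min(1,t)^{3/4}\le t^{2/3}e^{-|\log t|/12}$. As the logarithms of the units form a discrete subgroup of $\mathbb{R}^n$, the exponential factors have a bounded sum over the coset. The Weil bound now gives the first claim. The second follows from $J_{k_j-1}(x)\ll\min(1,x/k_j)$.
\end{proof}

The next lemma includes a density estimate for exceptional parameters, proved as in \cite[Ch.~11]{Iw}. It is what allows us to treat weight $2$.

\begin{lemma}\label{mass}
Uniformly in $k$ and $\fr$, we have
$$
\int H(\nu_\pi)^{-1-\eps}\N(\fr)^{2\theta_\pi}w_\pi(\fr)\,d\pi\ll1.
$$
\end{lemma}

\begin{proof}
Consider two kinds of cells: a point $\{\frac{b-1}2\}$ with $b\ge4$ even, of size $b$, and a set $[-iY,iY]\cup[-\theta,\theta]\cup\{\frac12\}$ with $Y\ge1$, of size $Y^2$. We claim that the integral of $\N(\fr)^{2\theta_\pi}w_\pi(\fr)$ over the $\pi$ with $\nu_\pi$ in a product of $n$ cells is at most a constant times the product of their sizes. The lemma follows on summing over $b$ and over $Y=k_j,2k_j,4k_j,\dots$ at each place.

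To prove the claim, we apply Proposition \ref{kuz} with $\fa=\OF$. For a cell of the first kind, let $h_j$ be the indicator function of $\pm\frac{b-1}2$. For a cell of the second kind, let $h_j(\nu)=e^{\nu^2/Y^2}$ in the strip and $h_j=0$ outside it. To count the $\pi$ for which $\theta_\pi>0$ is attained at the place $j_0$, we take instead
$$
h_{j_0}(\nu)=e^{\nu^2}(\tfrac14-\nu^2)\big(\N(\fr)^\nu+\N(\fr)^{-\nu}\big)^2
$$
in the strip. All these functions are non-negative on the spectrum, and $\int h_j\,d^*\nu$ is at most a constant times the size of the cell.

For $x\ge1$, we have $B_\nu(x)\ll1$ on the support of $d^*\nu$. For $x\le1$, the continuous part of $\Phi_{h_j}(x)$ is a constant multiple of $\int_{(0)}J_{2\nu}(x)h_j(\nu)\nu\,d\nu/\cos\pi\nu$, and we move the line to $\Re\nu=\frac38$. Thus $\Phi_{h_j}(x)$ is $O(\min(1,x)^{3/4})$ times the size of the cell, with an additional factor $\N(\fr)^{3/4}$ at $j_0$. Lemma \ref{trivial} saves $\N(\fr)$ in the Kloosterman term, which proves the claim.
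\end{proof}

We next expand the Petersson kernel twisted by a power of the modulus. Put
\begin{equation}\label{gamma}
\gamma(s,\nu)=\prod_{j=1}^n\Bigg((2\pi)^{1-s}\Gamma(1-s)\sin\Big(\frac{\pi s}2\Big)\prod_\pm\frac{\Gamma(\kappa_j\pm\nu_j+\frac s2)}{\Gamma(\kappa_j\pm\nu_j+1-\frac s2)}\Bigg).
\end{equation}
When $\kappa_j-\nu_j$ is an integer, the reflection formula allows us to replace it by its absolute value. In particular, $\gamma(s,\kappa')$ is holomorphic for $-2<\sigma<1$, and
\begin{equation}\label{gamma0}
C_F\gamma(0,\kappa')=\one_{k=k'}\,\omega_k.
\end{equation}

\begin{lemma}\label{bessel}
For $-1+2\theta_\pi+\eps\le\sigma\le-\frac18$, the function $\gamma(s,\nu_\pi)$ is holomorphic and
\begin{equation}\label{gammabound}
\gamma(s,\nu_\pi)\ll(1+|s|)^AH(\nu_\pi)^{\sigma-1}.
\end{equation}
For $\sigma=-\frac14$, we have
\begin{equation}\label{twisted}
\sum_{\xi:\ \fr\mid\fc_\xi}\frac{\Kl(\xi;\fa)}{\N(\fc_\xi)^{1+s}}B_\kappa(4\pi\sqrt\xi)=\frac{C_Fd_F^s}{\N(\fa)^{s/2}}\int\gamma(s,\nu_\pi)w_\pi(\fr)\lambda_{\pi,\fr}(\fa)\,d\pi.
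\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{gammabound} for each factor $\gamma_j$ of \eqref{gamma}. The arguments in the numerator stay at distance $\gg\eps$ from the poles. We pair each gamma function in the numerator with one in the denominator whose argument has the opposite imaginary part. This is the one with the same sign $\pm$ if $\nu_j$ is real, and the one with the other sign if $\nu_j$ is imaginary. Stirling's formula then gives the bound.

Let $\Phi_s(x)=B_\kappa(x)\prod_j(x_j/4\pi)^s$. The left side of \eqref{twisted} is $d_F^s\N(\fa)^{-s/2}K_\fr(\fa;\Phi_s)$, which converges absolutely by Lemma \ref{trivial}. The Weber-Schafheitlin formula \cite[Sec.~13.41]{Wa}, followed by the reflection formula, gives
$$
\int_0^\infty J_{2\kappa_j}(x)J_{2\nu}(x)x^{s-1}dx=\frac{2^{s-1}}\pi\Gamma(1-s)\sin\pi\big(\kappa_j-\nu+\tfrac s2\big)\prod_\pm\frac{\Gamma(\kappa_j\pm\nu+\frac s2)}{\Gamma(\kappa_j\pm\nu+1-\frac s2)}
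$$
for $-2\Re(\kappa_j+\nu)<\sigma<1$. Since $\cos\pi(\kappa_j+\frac s2)=i^{k_j}\sin\frac{\pi s}2$, it follows that $\check\Phi_s(\nu)=\gamma(s,\nu)$.

It remains to justify \eqref{reverse} for $\Phi_s$. Take a smooth partition of unity $\sum_{l\in\mathbb{Z}}\psi(x/2^l)=1$, and apply \eqref{reverse} to $\Phi_s(x)\prod_j\psi(x_j/2^{l_j})$. The transform of this function is
$$
\prod_j\frac1{2\pi i}\int\widetilde\psi(z)2^{l_jz}\gamma_j(s-z,\nu_j)\,dz\ll_sH(\nu)^{-9/8}\prod_j2^{-|l_j|/8},
$$
as we see by choosing $\Re z=\pm\frac18$. By Lemma \ref{mass}, we may sum over all $(l_j)$ inside the spectral integral.
\end{proof}

\subsection{Sums over primitive forms}
We remove the harmonic weights and the oldforms as in \cite[Sec.~2]{ILS} and \cite[Sec.~5]{HW}. For square-free $\fm$ and $\fc_\f\mid\fm$, \eqref{weight} gives
$$
1=\zeta_F(2)\N(\fm)w_\f(\fm)\sum_{(\ell,\fm)=1}\frac{\lambda_\f(\ell^2)}{\N(\ell)}.
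$$
Under GRH, the terms with $\N(\ell)>X$ contribute $O(X^{-1/2}Z^\eps)$ to the last sum, for $X\le Z$ and $\N(\fm)\ll M_0$. Moreover, $\sum_\f w_\f(\fm)\ll\N(k)$ by \eqref{weil}, so there are $O(\N(k)\N(\fm)Z^\eps)$ such forms. Let $\Theta$ be any function on the primitive forms of weight $k$ and level of norm $O(M_0)$. M\"obius inversion gives, for square-free $\fn$ with $\N(\fn)\asymp M_0$,
\begin{equation}\label{single}
\begin{split}
\sum_{\f\in\Pi_k(\fn)}\Theta(\f)&=\zeta_F(2)\sum_{\substack{\fl\fm=\fn\\\N(\fl)\le X}}\mu(\fl)\N(\fm)\sum_{\substack{(\ell,\fm)=1\\\N(\ell)\le X}}\frac1{\N(\ell)}\sum_\f w_\f(\fm)\lambda_{\f,\fm}(\ell^2)\Theta(\f)\\
&\quad+O\big(\N(k)\N(\fn)X^{-1/2}Z^\eps\max|\Theta|\big).
\end{split}
\end{equation}

Take $\Theta(\f)=\lambda_\f(\fb)$ with $(\fb,\fn)=1$, and $X=(\N(k)\N(\fn))^{1/4}$. Note that $\N(k)\N(\fn)\gg Z^{1/2}$. By the Hecke relations and \eqref{weil}, we get
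\begin{equation}\label{count}
\sum_{\f\in\Pi_k(\fn)}\lambda_\f(\fb)=\frac{\zeta_F(2)\varphi(\fn)}{\omega_k}\Big(\frac{\one_{\fb=\square}}{\N(\fb)^{1/2}}+O\big(\N(\fb)Z^{-1/16+\eps}\big)\Big),
\end{equation}
where $\varphi$ is Euler's function. For $\fb=\OF$, we compare this with Shimizu's dimension formula \cite{Shi}, by which $|\Pi_k(\fn)|\sim2^{1-n}|\zeta_F(-1)|\N(k-1)\varphi(\fn)$ as $\min_jk_j\to\infty$. Since $|\zeta_F(-1)|=d_F^{3/2}\zeta_F(2)(2\pi^2)^{-n}$, we conclude that
\begin{equation}\label{CF}
C_F=2^{n-1}d_F^{-3/2}.
\end{equation}

\begin{lemma}\label{moments}
Let $\fn$ be admissible, with $\N(\fn)\asymp M_0$, and fix an integer $r\ge1$. If $c(\fp)\ll1$ and $2\le y\le Z^{1/(60r)}$, then
$$
\frac1{|\Pi_k(\fn)|}\sum_{\f\in\Pi_k(\fn)}\Bigg|\sum_{\substack{\N(\fp)\le y\\\fp\nmid\fn}}\frac{c(\fp)\lambda_\f(\fp)\log\N(\fp)}{\N(\fp)^{1/2}\log R}\Bigg|^{2r}\ll_r\Big(\frac{\log y}{\log R}\Big)^{2r}.
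$$
For every even Schwartz function $\phi$, the mean of $|D(\f\times\g;\phi)|^{2r}$ over $\Pi_k(\fn)$ is $O_{r,\phi}(1)$.
\end{lemma}

\begin{proof}
We expand the power and apply the Hecke relations and \eqref{count}. The error terms contribute $O(y^{3r}Z^{-1/16+\eps})$. A main term occurs only if every prime has even multiplicity, and these terms give the stated bound.

For the second assertion, convolve $x\mapsto\sup_{|t-x|\le1}|\phi(t)|$ with a non-negative even Schwartz function which is at least $1$ on $[-1,1]$ and has sufficiently small Fourier support. This gives an even Schwartz majorant of $|\phi|$ with the same small Fourier support. As the $\gamma_j$ are real, we may replace $\phi$ by this majorant. We then use \eqref{explicit} and the first assertion.
\end{proof}

Now let $X=Z^\eta$. We write $\sum^*$ for a sum over the quadruples $(\fl,\ell,\fe,\fs)$ such that, with $\fn_1=\fn_0/(\fn_0,\fl)$ and $\fh=\fn_0\fn'\fl\ell$, the ideals $\fl,\fe,\fs$ are square-free and
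$$
(\fl,\fn')=(\ell,\fn_1)=(\fs,\fh)=1,\qquad\fe\mid\fh,\qquad\N(\fl)\le\min(X,2M_0),\qquad\N(\ell),\N(\fs)\le X.
$$
To such a quadruple we attach $\fd=\fn_1\fe\fs^2$ and $M=M_0/\N(\fl)$. We have
$$
\frac{M^2}{\N(\fd)}=\frac{Z}{\N(k)}\cdot\frac{\N((\fn_0,\fl))}{\N(\fl^2\fe\fs^2)},
$$
and hence, for each given $\ell$,
\begin{equation}\label{sievesum}
\sideset{}{^*}\sum_{\fl,\fe,\fs}\frac{M^2}{\N(\fd)}\log(2\N(\fl\fe))\ll\frac{\cL^AZ}{\N(k)}.
\end{equation}

\begin{lemma}\label{sieve}
Suppose that $\fn_0\ne\OF$ or $Q\ge4$. If $\Theta\ll Z^\eps$, then the sum
$$
\Sigma(\Theta)=\sum_{\fn\ \mathrm{admissible}}W\Big(\frac{\N(\fn)}{M_0}\Big)\sum_{\f\in\Pi_k(\fn)}\Theta(\f)
$$
satisfies
$$
\Sigma(\Theta)=\zeta_F(2)\sideset{}{^*}\sum\frac{\mu(\fl)\mu(\fe)\mu(\fs)}{\N(\ell)}\sum_{\fd\mid\fm}\N(\fm)W\Big(\frac{\N(\fm)}M\Big)\sum_\f w_\f(\fm)\lambda_{\f,\fm}(\ell^2)\Theta(\f)+O(Z^{1-\eta/2+\eps}).
$$
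\end{lemma}

\begin{proof}
We sum \eqref{single} over $\fn$; the condition $\fn\ne\OF$ is automatic. Given $\fl$ and $\ell$, the conditions on $\fm$ say that $\fm=\fn_1\fm'$, with $\fm'$ square-free and coprime to $\fh$. The indicator function of such $\fm'$ is the sum of $\mu(\fe)\mu(\fs)$ over $\fe\mid\fh$ and $(\fs,\fh)=1$ with $\fe\fs^2\mid\fm'$. The sum over $\f$ is $O(\N(k)Z^\eps)$ for every $\fm$, square-free or not. So the terms with $\N(\fs)>X$ contribute $O(Z^{1+\eps}/X)$.
\end{proof}

\section{Switching the level}

Let $\Delta^\flat_\fm(\fa)$ be the spectral sum in \eqref{petersson} with the term $\f=\g$ removed, if it occurs. For non-empty $I\subseteq\{1,\dots,m\}$, put
\begin{equation}\label{JI}
\mathcal{J}_I=-\frac{(-2)^{|I|}}2\sum_{B\subseteq I}(-1)^{|B|}\int_{\mathbb{R}_{>0}^I}\one\Big(\sum_{i\in I\setminus B}t_i-\sum_{i\in B}t_i>1\Big)\prod_{i\in I}\widehat\phi_i(t_i)\,dt_i.
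\end{equation}
Let $\mathcal{J}_I'$ be the same expression with $\widehat\phi_i(t)$ replaced by $\widehat\phi_i(t)U(R^t/P_0)$. Then $\mathcal{J}_I'=\mathcal{J}_I+O(\eta)$ for large $Z$, and both vanish if $u\le1$. This section is devoted to the following result.

\begin{prop}\label{key}
Let $\frac12\le M\le M_0$, $\N(\fd)\le Z^A$, and $\N(\fa)\le Z^{2\eta}$. Put $\fn''=\fn'/(\fn',\fd)$ and $x_0=(M\N(\fn'')T)^2$. Then
\begin{multline*}
\sum_{\fd\mid\fm}\N(\fm)W\Big(\frac{\N(\fm)}M\Big)\sum_\fb b_I(\fb)\Delta_\fm^\flat(\fa\fb)\\
=\frac{M^2}{\N(\fd)}\Bigg(\one_{\fa=\OF}\,\rho_F\widetilde W(2)\mathcal{J}_I'+O\Big(\frac{\cL^A+|\log(R/x_0)|}{\N(\fa)^{1/3}\log Z}\Big)\Bigg)+O\Big(\frac{\N(\fa)Z^{1-\delta/4+\eps}}{\N(k)}\Big).
\end{multline*}
\end{prop}

Note that $(\fa,\fb)=1$ whenever $b_I(\fb)\ne0$, since $\N(\fa)<P_0$.

\subsection{An Euler product}
For $\sigma<0$ and any ideal $\fa$, we define
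$$
G(s;\fa)=\sum_\fr\N(\fr)^sw_\g(\fd\fr)\lambda_{\g,\fd\fr}(\fa).
$$

\begin{lemma}\label{euler}
We have $G(s;\fa)=\N(\fd)^{-1}\zeta_F(1-s)E(s;\fa)$, where $E$ is holomorphic for $\sigma<\frac32$, has polynomial growth in vertical strips, and has the following properties.
\begin{itemize}
\item[(i)] $E(1;\fa)=\one_{\fa=\OF}$.
\item[(ii)] If $\N(\fa)\le Z^A$ and $|\sigma-1|\le1/\cL$, then $E(s;\fa)\ll(1+|s|)^A\cL^A\N(\fa)^\eps\N(\fn'')^{\sigma-1}$.
\item[(iii)] If $b_I(\fb)\ne0$, $(\fb,\fa\fd\fn')=1$, and $\sigma\le1$, then
$$
E(s;\fa\fb)=E(s;\fa)\lambda_\g(\fb)\prod_{\fp\mid\fb}\big(1-\N(\fp)^{s-1}\big)\cdot\big(1+O(P_0^{-1})\big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
At a prime $\fq$, let $a,c,d$ be the valuations of $\fa,\fn',\fd$, and put $z=q^{s-1}$ and $L_\fq=L_\fq(1,\Ad\g)$. By \eqref{weight},
$$
w_\g(\fr)\lambda_{\g,\fr}(\fa)=\frac1{\N(\fr)L(1,\Ad\g)}\prod_\fq v_\fq(\ord_\fq\fr).
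$$
Here $v_\fq(j)=0$ for $j<c$, and otherwise
$$
v_\fq(0)=\lambda_\g(\fq^a),\qquad v_\fq(1)=(1-q^{-2})L_\fq\lambda_{\g,\fq}(\fq^a),\qquad v_\fq(j)=\one_{a=0}L_\fq\quad(j\ge2).
$$
Hence $E=L(1,\Ad\g)^{-1}\prod_\fq E_\fq$, where $E_\fq=(1-z)\sum_{i\ge0}v_\fq(d+i)z^i$. As $v_\fq$ is eventually constant, $E_\fq$ is a polynomial in $z$, and its value at $z=1$ is $\one_{a=0}L_\fq$.

If $a=c=d=0$, then, for $\sigma\le\frac32$,
\begin{equation}\label{generic}
E_\fq=1+(L_\fq-1)z-q^{-2}L_\fq z(1-z)=L_\fq(2-s,\Ad\g)\big(1+O(q^{-2}(1+|z|)^2)\big).
\end{equation}
We therefore have
$$
E(s;\fa)=\frac{L(2-s,\Ad\g)}{L(1,\Ad\g)}\prod_\fq\frac{E_\fq}{L_\fq(2-s,\Ad\g)},
$$
and the product converges absolutely for $\sigma<\frac32$. This gives the continuation and (i).

For $\fq\mid\fa\fd\fn'$, the polynomial $E_\fq$ is divisible by $z^{\max(c-d,0)}$, and these powers multiply to $\N(\fn'')^{s-1}$. The quotient is $1+O(q^{-1}(1+|z|))$ if $a=0$, and $O((a+1)(1+|z|)^2)$ if $a>0$. For $|\sigma-1|\le1/\cL$, we have $z\ll1$ whenever $q\le(\log Z)^3$. So the primes dividing $\fa\fd\fn'$ contribute $O(\cL^A\N(\fa)^\eps\N(\fn'')^{\sigma-1})$. Under GRH, for $|s|\le Z$, the value $L(2-s,\Ad\g)$ is within a bounded factor of its Euler product over $q\le(\log Z)^3$. Hence it and its inverse are $O(\cL^A)$. For $|s|>Z$, we use the convexity bound. This proves (ii).

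Finally, if $a=1$ and $c=d=0$, then $\lambda_{\g,\fq}(\fq)=\lambda_\g(\fq)/(q+1)$, so that $E_\fq=(1-z)\lambda_\g(\fq)(1+O(|z|/q))$. Together with \eqref{generic}, this gives (iii).
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We first consider the sum $\mathcal{S}$ obtained by putting $\Delta_\fm$ in place of $\Delta^\flat_\fm$.

\smallskip
\noindent\emph{Step 1: the complementary level.}
We apply \eqref{petersson}. There is no diagonal term, because $\fb\ne\OF$. Write $\fc_\xi=\fm\fr$. By Lemma \ref{trivial}, we may restrict to $\N(\fr)\le Z^A$, with $A$ large, at the cost of $O(Z^{-1})$. For given $\fr$, the condition $\fd\mid\fm$ becomes $\fd\fr\mid\fc_\xi$, and
$$
\N(\fm)W\Big(\frac{\N(\fm)}M\Big)=\frac1{2\pi i}\int_{(-1/4)}\widetilde W(1+s)M^{1+s}\frac{\N(\fr)^s}{\N(\fc_\xi)^s}\,ds.
$$
By \eqref{twisted} at level $\fd\fr$, the sum $\mathcal{S}$ is, up to $O(Z^{-1})$,
$$
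\frac{C_F}{2\pi i}\sum_{\N(\fr)\le Z^A}\int w_\pi(\fd\fr)\int_{(-1/4)}\widetilde W(1+s)M^{1+s}(d_F\N(\fr))^s\gamma(s,\nu_\pi)\sum_\fb\frac{b_I(\fb)\lambda_{\pi,\fd\fr}(\fa\fb)}{\N(\fa\fb)^{s/2}}\,ds\,d\pi.
$$

\smallskip
\noindent\emph{Step 2: the terms with $\pi\ne\g$.}
For each such $\pi$, we move the line to $\sigma_\pi=-1+2\theta_\pi+\eps$, which lies in $[-1,-\frac12]$. Put $Y=R^{u/2}/(M\N(k))$. By Lemma \ref{primes}, \eqref{gammabound}, and $H(\nu)\gg\N(k)$, the inner integral is
$$
\ll Z^\eps\N(\fa)M\Big(\frac{Y}{\N(\fr)}\Big)^{-\sigma_\pi}H(\nu_\pi)^{-1-\eps}\ll Z^\eps\N(\fa)M(Y+Y^{1/2})\frac{\N(\fd\fr)^{2\theta_\pi}}{\N(\fr)}H(\nu_\pi)^{-1-\eps}.
$$
We integrate over $\pi$ by Lemma \ref{mass} and sum over $\fr$. By \eqref{range} and $M\N(k)\le Z$, the total is
\begin{equation}\label{err}
\ll Z^\eps\N(\fa)M(Y+Y^{1/2})\ll\N(\fa)Z^{1-\delta/4+\eps}/\N(k).
\end{equation}

\smallskip
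\noindent\emph{Step 3: the pole at $s=0$.}
For $\pi=\g$, the sum over $\fr$ converges absolutely on $\sigma=-\frac14$, and we complete it at the cost of $O(Z^{-1})$. This term becomes
\begin{equation}\label{gdual}
\sum_\fb\frac{b_I(\fb)}{2\pi i}\int_{(-1/4)}\widetilde W(1+s)M^{1+s}\frac{C_Fd_F^s\gamma(s,\kappa')}{\N(\fa\fb)^{s/2}}G(s;\fa\fb)\,ds.
\end{equation}
To pass from $\Delta_\fm$ to $\Delta_\fm^\flat$, we must subtract the contribution of $\f=\g$ to $\mathcal{S}$. By Mellin inversion, this is
\begin{equation}\label{gold}
\one_{k=k'}\,\omega_k\sum_\fb\frac{b_I(\fb)}{2\pi i}\int_{(-1/4)}\widetilde W(1-s)M^{1-s}\N(\fd)^sG(s;\fa\fb)\,ds.
\end{equation}
We move the line in \eqref{gdual} to $\sigma_0=1-1/\cL$, and the line in \eqref{gold} to $\sigma=1$. In each case, the only pole crossed is that of $\zeta_F(1-s)$ at $s=0$. By \eqref{gamma0}, the two residues are equal, so they cancel. By Lemma \ref{euler}(ii) and \eqref{l1}, what remains of \eqref{gold} is $O(Z^{1-\delta/2+\eps}/\N(k))$.

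\smallskip
\noindent\emph{Step 4: the pole at $s=1$.}
The functional equation of $\zeta_F$ reads
$$
\zeta_F(s)=d_F^{1/2-s}\Big(2(2\pi)^{s-1}\Gamma(1-s)\sin\frac{\pi s}2\Big)^n\zeta_F(1-s).
$$
Combining it with \eqref{gamma} and \eqref{CF}, we obtain the identity
\begin{equation}\label{fe}
C_Fd_F^s\gamma(s,\kappa')\zeta_F(1-s)=\tfrac12\zeta_F(s)\mathcal{X}(s),\qquad
\mathcal{X}(s)=\Big(\frac{d_F}{(2\pi)^n}\Big)^{2s-2}\prod_{j,\pm}\frac{\Gamma(|\kappa_j\pm\kappa_j'|+\frac s2)}{\Gamma(|\kappa_j\pm\kappa_j'|+1-\frac s2)}.
\end{equation}
Here $\mathcal{X}(1)=1$, and $\mathcal{X}(s)\ll T^{\sigma-1}(1+|s|)^A$ for $|\sigma-1|\le\frac14$. Up to the error \eqref{err}, the sum in the proposition is now
\begin{equation}\label{main1}
\frac{M^2}{2\N(\fd)}\sum_\fb\frac{b_I(\fb)}{2\pi i}\int_{(\sigma_0)}\widetilde W(1+s)M^{s-1}\zeta_F(s)\mathcal{X}(s)\frac{E(s;\fa\fb)}{\N(\fa\fb)^{s/2}}\,ds.
\end{equation}
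The integral is $O(Z^\eps\N(\fb)^{-1/2})$, even with absolute values inside. So the $\fb$ which are not coprime to $\fd\fn'$ contribute $O(Z^\eps/P_0)$ to the sum over $\fb$. For the others, we use Lemma \ref{euler}(iii). Thus \eqref{main1} equals
\begin{equation}\label{main2}
\frac{M^2}{2\N(\fd)}\Bigg(\sum_\fb\frac{b_I(\fb)\lambda_\g(\fb)}{\N(\fb)^{1/2}}\sum_{\ft\mid\fb}\mu(\ft)\Psi\Big(\frac{\N(\fb)}{\N(\ft)^2}\Big)+O(Z^{-3\eta+\eps})\Bigg),
\end{equation}
where
$$
\Psi(x)=\frac1{2\pi i}\int_{(\sigma_0)}\widetilde W(1+s)\zeta_F(s)\mathcal{X}(s)\frac{E(s;\fa)}{\N(\fa)^{s/2}}\Big(\frac{M}{\sqrt x}\Big)^{s-1}ds.
$$
If $x\le x_0$, we estimate this integral where it stands. If $x>x_0$, we first move the line to $\sigma=1+1/\cL$, passing the pole of $\zeta_F$. By Lemma \ref{euler}(i) and (ii),
\begin{equation}\label{Psi}
\Psi(x)=-\one_{\fa=\OF}\one_{x>x_0}\,\rho_F\widetilde W(2)+O\Big(\frac{\cL^A}{\N(\fa)^{1/3}}\min\Big(\frac x{x_0},\frac{x_0}x\Big)^{1/(2\cL)}\Big).
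\end{equation}

We insert this into \eqref{main2} and write $\fb=\prod_{i\in I}\fp_i$ and $\ft=\prod_{i\in B}\fp_i$. The condition that the primes be distinct can be dropped at the cost of $O(Z^\eps/P_0)$. By \eqref{pnt}, the measure with mass $\lambda_\g(\fp)^2\log\N(\fp)/(\N(\fp)\log R)$ at $\log\N(\fp)/\log R$ assigns to each bounded interval beyond $\log P_0/\log R$ its length, up to $O(Z^{-\eta})$. Summing over one of the primes first, we see that the error term in \eqref{Psi} contributes $O(\cL^A\N(\fa)^{-1/3}/\log Z)$. In the same way, replacing $x_0$ by $R$ in the main term costs $O((1+|\log(R/x_0)|)/\log Z)$. Finally, we replace the sums over primes by integrals, one variable at a time. The main term inside the brackets in \eqref{main2} becomes $2\cdot\one_{\fa=\OF}\rho_F\widetilde W(2)\mathcal{J}_I'$, as required. \qed

\section{$m$-level density for $L(s,\f\times\g)$: proof of Theorems \ref{thm1} and \ref{thm2}}

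\subsection{Reductions}
If $Q\le Z^{\delta/8}$, then $R^u\le(\N(k)\N(\fn))^{2-\delta/2}$ for every level $\fn$ in the family, once $Z$ is large. We can then treat each level separately, with $\delta/2$ in place of $\delta$. We may therefore assume that $Q=1$ or $Q\ge Z^{\delta/8}$.

Put $\langle\Theta\rangle=\Sigma(\Theta)/\Sigma(1)$. If $Q=1$, this is exactly the mean over $\cF$. Suppose that $Q\ge Z^{\delta/8}$. By counting square-free ideals, the sum of $\varphi(\fn)$ over the admissible $\fn$ with $\N(\fn)\le tM_0$ is asymptotic to $c\,t^2\varphi(\fn_0)Q^2$ for each fixed $t>0$, where $c\gg\cL^{-A}$ does not depend on $t$. By \eqref{count}, the levels outside the family then carry an arbitrarily small proportion of $\Sigma(1)$, if $W$ is close enough to the indicator function of $[\frac12,1]$. Since Lemma \ref{moments} holds at each level, it suffices to evaluate the moments of the sums $D(\f\times\g;\phi_i)$ with respect to $\langle\,\cdot\,\rangle$. In both cases,
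\begin{equation}\label{size}
\Sigma(1)\gg Z\cL^{-A}.
\end{equation}

\subsection{Products of distinct primes}
Put $S_I(\f)=\sum_\fb b_I(\fb)\lambda_\f(\fb)$. We claim that
\begin{equation}\label{wick}
\langle S_I\rangle=\mathcal{J}_I'+O(\cL^A/\log Z).
\end{equation}
The form $\g$ does not have admissible level. So we may apply Lemma \ref{sieve} with $\Theta(\f)=\one_{\f\ne\g}S_I(\f)$, which is $O(Z^\eps)$ by Lemma \ref{primes}. By \eqref{partition}, replacing $\lambda_\f$ by $\lambda_{\f,\fm}$ changes $\Theta(\f)$ by $O(Z^\eps P_0^{-1/2})$. In view of \eqref{sievesum}, we get
$$
\Sigma(S_I)=\frac{\zeta_F(2)}{\omega_k}\sideset{}{^*}\sum\frac{\mu(\fl)\mu(\fe)\mu(\fs)}{\N(\ell)}\sum_{\fd\mid\fm}\N(\fm)W\Big(\frac{\N(\fm)}M\Big)\sum_\fb b_I(\fb)\Delta_\fm^\flat(\ell^2\fb)+O(Z^{1-\eta/2+\eps}).
$$
We apply Proposition \ref{key} with $\fa=\ell^2$. Its last error term contributes $O(X^4Z^{1-\delta/4+\eps})$. Since $(\fn',\fd)$ divides $\fe$, we have $\log(R/x_0)\ll\log(2\N(\fl\fe))$. So \eqref{sievesum} and the convergence of $\sum_\ell\N(\ell)^{-5/3}$ handle the other error term. We obtain
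$$
\Sigma(S_I)=\Omega\mathcal{J}_I'+O\Big(\frac{Z\cL^A}{\log Z}\Big),\qquad
\Omega=\frac{\zeta_F(2)\rho_F\widetilde W(2)}{\omega_k}\sideset{}{^*}\sum_{\ell=\OF}\mu(\fl)\mu(\fe)\mu(\fs)\frac{M^2}{\N(\fd)}.
$$

If $Q=1$, then $R\gg Z^2$, so $u<1$ and $\mathcal{J}_I'=0$. If $Q\ge Z^{\delta/8}$, we apply Lemma \ref{sieve} with $\Theta=1$, together with \eqref{weil} and
$$
\sum_{\fd\mid\fm}\N(\fm)W\Big(\frac{\N(\fm)}M\Big)=\rho_F\widetilde W(2)\frac{M^2}{\N(\fd)}+O(M).
$$
This gives $\Sigma(1)=\Omega+O(Z^{1-\eta/2+\eps}+Z^{1+\eta+\eps}/Q)$. In both cases, \eqref{wick} follows from \eqref{size}.

\subsection{Conclusion}
Put
$$
\alpha_i=\widehat\phi_i(0)-\tfrac12\phi_i(0),\qquad\beta_{ij}=2\int_{-\infty}^\infty|t|\widehat\phi_i(t)\widehat\phi_j(t)\,dt,\qquad S_i=S_{\{i\}}.
$$
By \eqref{explicit}, $D(\f\times\g;\phi_i)-\alpha_i-S_i(\f)$ is a sum over primes of norm at most $2P_0$, up to $o(1)$. By Lemma \ref{moments}, its $L^{2m}$-norm with respect to $\langle\,\cdot\,\rangle$ is $O(\eta)+o(1)$, and the $L^{2m}$-norm of $S_i$ is bounded independently of $\eta$. H\"older's inequality gives
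$$
\Big\langle\prod_{i=1}^mD(\f\times\g;\phi_i)\Big\rangle=\Big\langle\prod_{i=1}^m(\alpha_i+S_i)\Big\rangle+O(\eta)+o(1).
$$

Now take $\lambda=\lambda_\f$ in \eqref{partition}. The sum over primes attached to a block is $o(1)$ if the block has at least three elements. For the block $\{i,j\}$, it is $\beta_{ij}+O(\eta)+o(1)$, by \eqref{pnt}. Hence, up to a function of $L^1$-norm $O(\eta)+o(1)$, $S_I$ is the sum, over all sets of disjoint pairs in $I$, of $\prod_{\mathrm{pairs}}(-\beta_{ij})\prod_{i\ \mathrm{unpaired}}S_i$. Inverting this relation, with $S_\emptyset=1$, we find that $\prod_{i\in I}S_i$ is the sum of $\big(\prod_{\mathrm{pairs}}\beta_{ij}\big)S_{I'}$, where $I'$ is the set of unpaired elements, up to an error of the same kind. We apply \eqref{wick}, let $Z\to\infty$, and then let $\eta\to0$. With $\mathcal{J}_\emptyset=1$, we obtain
\begin{equation}\label{limit}
\frac1{|\cF|}\sum_{\f\in\cF}\prod_{i=1}^mD(\f\times\g;\phi_i)\longrightarrow\mathcal{M}(\phi_1,\dots,\phi_m):=\sum\mathcal{J}_I\prod_{i\in I_0}\alpha_i\prod_{\mathrm{pairs}}\beta_{ij}.
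\end{equation}
The sum is over all decompositions of $\{1,\dots,m\}$ into a set $I_0$, a set $I$, and a collection of disjoint pairs.

For $m=1$, the limit is
$$
\widehat\phi(0)-\tfrac12\phi(0)+\int_1^\infty\widehat\phi(t)\,dt=\widehat\phi(0)-\frac12\int_{-1}^1\widehat\phi(t)\,dt=\int_{-\infty}^\infty\phi(x)W(\Sp)(x)\,dx.
$$
This proves Theorem \ref{thm1}, where $R\asymp Z\asymp Q^2$.

For general $m$, put $\phi_B=\prod_{i\in B}\phi_i$. By inclusion-exclusion over the set partitions $\mathcal{P}$ of $\{1,\dots,m\}$, as in \cite{Ru},
$$
D_m(\f\times\g;\phi_1,\dots,\phi_m)=\sum_{\mathcal{P}}\prod_{B\in\mathcal{P}}(-2)^{|B|-1}(|B|-1)!\,D(\f\times\g;\phi_B).
$$
For each $\mathcal{P}$, the functions $\phi_B$ again have total support at most $u$. By \eqref{limit}, the mean of $D_m$ tends to
$$
\sum_{\mathcal{P}}\mathcal{M}\big((\phi_B)_{B\in\mathcal{P}}\big)\prod_{B\in\mathcal{P}}(-2)^{|B|-1}(|B|-1)!.
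$$
This is the expression that Gao \cite{Gao} found for quadratic Dirichlet $L$-functions. Entin, Roditty-Gershon, and Rudnick \cite{ERR} proved that it equals $\int\prod_i\phi_i(x_i)W_m(\Sp)(x)\,dx$ whenever $u<2$; see also \cite{MS}. As $Z\ll R$, the condition \eqref{range} forces $u<2$. This completes the proof of Theorem \ref{thm2}. \qed

\section{Proof of Theorem \ref{thm3}}

Let $\phi\ge0$ be an even Schwartz function with $\phi(0)=1$. Under GRH, $D(\f\times\g;\phi)$ is at least the order of vanishing at $s=\frac12$, and this order is even. Therefore
$$
2(1-\mathcal{Q}_0)\le\sum_{r\ge1}r\mathcal{Q}_r\le\frac1{|\cF|}\sum_{\f\in\cF}D(\f\times\g;\phi).
$$
By \cite[Appendix A]{ILS}, the infimum of $\int\phi W(\Sp)$ over such $\phi$ with $\widehat\phi$ supported in $(-2,2)$ is $\frac18(\cot\frac14-3)$. Part (i) now follows from Theorem \ref{thm1}.

For part (ii), Theorem \ref{thm2} applies to every $\phi$ with $\widehat\phi$ supported in $(-v,v)$. We let $\phi$ approach $(\sin(\pi vx)/(\pi vx))^2$. For this function, $\int\phi W(\Sp)$ equals $\frac1v-\frac12$ if $v\le1$, and $\frac1{2v^2}$ if $v\ge1$. \qed

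\end{document}
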